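\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\def\cO{{\mathcal O}}
\def\cJ{{\mathcal J}}
\def\bQ{{\mathbb Q}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\tG{\widetilde\Gamma}
\def\ord{\operatorname{ord}}
\def\dv{\operatorname{div}}
\def\ep{\varepsilon}
\def\bs{\bigskip}
\def\ms{\medskip}
\def\ni{\noindent}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title[Plane curves with the maximal number of cusps]
{Plane curves of degrees nine and eleven with the maximal number of cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Varchenko's spectral inequality allows at most $21$ ordinary cusps on a complex plane curve of degree $9$, and at most $31$ on a curve of degree $11$. These are the two smallest degrees in which the maximal number of cusps had not been determined, the best earlier examples having $20$ and $30$ cusps. We construct irreducible curves attaining both bounds. The maximal number of cusps is thereby known in every degree up to $11$.
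\end{abstract}

\maketitle

\begin{center}
{\bf 1. Introduction}
\end{center}

\ms
\ni{\bf 1.1.} We work over $\bC$. A singular point of a plane curve has type $A_n$ if the curve is given by $b^2=a^{n+1}$ in suitable local analytic coordinates. Points of types $A_1$ and $A_2$ are called nodes and cusps. Let $\kappa(d)$ be the largest number of cusps on an irreducible plane curve of degree $d$ having only nodes and cusps. By a theorem of Severi, every number of nodes allowed by the genus formula occurs. The corresponding question for cusps was studied by Lefschetz [Le] in 1913, and later by Segre [Se] and Zariski [Z].

\bs
\ni{\bf Problem} {\it How many cusps can a plane curve of given degree have? In particular, is there a curve of degree $9$ with $21$ cusps, or a curve of degree $11$ with $31$ cusps?}

\ms
For $d=3,\dots,8$ the values of $\kappa(d)$ are $1,3,5,9,10,15$. The semicontinuity theorem of Varchenko [V] gives
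$$\kappa(9)\leqslant 21,\qquad \kappa(10)\leqslant 26,\qquad \kappa(11)\leqslant 31,$$
and Hirano [H] attained the bound in degree $10$. To our knowledge, the best earlier examples in degrees $9$ and $11$ have $20$ and $30$ cusps, the latter being due to Shustin in the appendix to [CPS]. The survey of Greuel and Shustin [GS] tabulates the bounds and examples in low degrees. For large $d$, see [H] and [CPS] for constructions and Langer [Lan] for an upper bound.

We close the gap in both degrees.

\begin{theo}
(a). There is an irreducible plane curve of degree $9$ whose singular points are exactly $21$ cusps.\\
(b). There is an irreducible plane curve of degree $11$ whose singular points are exactly $31$ cusps. There is also one whose singular points are exactly $31$ cusps and one node.\\
(c). $\kappa(9)=21$ and $\kappa(11)=31$.
\end{theo}

Together with the earlier results, this completes the following table. Higher degrees are not treated here.
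$$
\begin{array}{c|ccccccccc}
d&3&4&5&6&7&8&9&10&11\\ \hline
\kappa(d)&1&3&5&9&10&15&{\bf 21}&26&{\bf 31}
\end{array}
$$
The two new values do not change if reducible curves, or further isolated singularities of any kind, are admitted.

\ms
\ni{\bf 1.2.} Both examples start from a rigid object attached to a congruence subgroup of an arithmetic triangle group. We then multiply its cusps by passing to a cyclic covering of the right degree.

In degree $9$, the rigid object is a classical Belyi function for the $(2,3,7)$ triangle group. It gives a double cover of the line with three cusps, and a covering of degree $7$ of this curve is the required plane curve.

In degree $11$, we start from the trigonal curve with four cusps associated to the modular group of level $3$. A covering of degree $2$ followed by one of degree $3$ produces a plane curve $C_0$ of degree $11$. It has $25$ cusps, a point of type $A_7$, and a point of the form $z^3=t^6$. Locally, the last two points deform to two and to four cusps, and $25+2+4=31$. The main step is to realize these local deformations by curves of degree $11$. We split the obstruction space according to the characters of the covering group of order $3$. Two of the three summands vanish for reasons of degree. The third vanishes because a certain divisor of degree $0$ on a curve of genus $2$ is not principal.

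The general tools are not new. Coverings were used to multiply cusps in [H] and [CPS]. Belyi functions and trigonal curves were used to construct singular curves and hypersurfaces by Labs [Lab] and Degtyarev [D], among others. The deformation criterion of Lemma 1 goes back to [Se], and in general to Greuel and Karras [GK]. Breaking up a complicated singular point into many simple ones is basic to the work of Shustin, see [Sh] and [GS]. Our contribution consists of the two curves and the vanishing proved in \S6. The only computations needed are a few polynomial identities, which can be checked by hand.

\bs
\begin{center}
{\bf 2. Preliminaries}
\end{center}

\ms
\ni{\bf 2.1.} We first recall where the upper bounds come from. Normalize the spectrum of a plane curve singularity to lie in the interval $(0,2)$. A node then has spectrum $\{1\}$, and a cusp has spectrum $\{\frac56,\frac76\}$.

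The theorem of [V] states the following. Let $C$ be a reduced plane curve of degree $d$ and let $\alpha$ be a real number. Count with multiplicity the spectral numbers of all singular points of $C$ which lie in the open interval $(\alpha,\alpha+1)$. The total is at most
$$\#\Big\{(i,j):\ 1\leqslant i,j\leqslant d-1,\ \ \alpha<\frac{i+j}{d}<\alpha+1\Big\}.$$

Take $\alpha=2/d$ with $3\leqslant d\leqslant 11$. The interval contains $\frac56$, $1$ and $\frac76$, and the pairs to be counted are those with $3\leqslant i+j\leqslant d+1$. Hence, if $C$ has $\delta$ nodes and $\kappa$ cusps among its singular points, then
\begin{equation}\label{bound}
\delta+2\kappa\leqslant \frac{(d+3)(d-2)}2 .
\end{equation}
The right side is $42$ for $d=9$ and $63$ for $d=11$. Theorem 1 says that equality occurs in both cases.

\ms
\ni{\bf 2.2.} Let $C$ be a reduced irreducible plane curve of degree $d$. Let $\cJ\subset\cO_C$ be the ideal generated by the partial derivatives of a local equation. We call a rational section $g$ of $\cO_C(-3)$ {\it admissible} if $g\cJ\subset\cO_C(-3)$.

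\begin{lemm}
Assume that $C$ has no nonzero admissible section. For each singular point $p_i$ of $C$, let $S_i$ be the collection of singularities on the general nearby fibre of some one-parameter deformation of the germ $(C,p_i)$. Then there is a plane curve of degree $d$ whose singularities are exactly those of all the $S_i$ together.
\end{lemm}

\ni{\bf Proof} Since $\omega_C=\cO_C(d-3)$, Serre duality gives
$$H^1(C,\cJ(d))^*\cong \operatorname{Hom}(\cJ,\cO_C(-3))=0 .$$
Every section of $\cO_C(d)$ comes from a form of degree $d$. Hence the forms of degree $d$ map onto $H^0(C,(\cO_C/\cJ)(d))$, which is the direct sum of the Tjurina algebras of the points $p_i$. Choose a space $\Lambda$ of forms mapping isomorphically onto this sum.

Let $f$ be the equation of $C$. Let $B_i$ be the base of the semiuniversal deformation of $(C,p_i)$. It is smooth, with tangent space the Tjurina algebra of $p_i$, see [GLS], Chapter II, \S1. The family $f+\lambda=0$, $\lambda\in\Lambda$, induces a map of germs $(\Lambda,0)\rightarrow\prod_i B_i$. Its differential is bijective, so it is a local isomorphism.

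There are points of $B_i$ arbitrarily near the origin whose fibres have the singularities $S_i$. The curve corresponding to a tuple of such points has the singularities $S_i$ near $p_i$. It is smooth elsewhere, since it is close to $C$.
\qed

\ms
\ni{\bf 2.3.} We need the following bounds on the poles of an admissible section.

\begin{lemm}
Let $g$ be a meromorphic function on a germ of a plane curve with local ring $\cO$, and assume that $g\cJ\subset\cO$.\\
(a). At a cusp, $g$ has order at least $-1$ on the normalization.\\
(b). At a point of type $A_7$, $g$ has order at least $-3$ on each branch.\\
(c). Let the germ be $z^3=t^m$ with $m\geqslant1$, and let $g=z^j\varphi(t)$. Then $\ord_t\varphi\geqslant0$ if $j=0$, and $\ord_t\varphi\geqslant 1-m$ if $j=1,2$.
\end{lemm}

\ni{\bf Proof} (a). Here $\cO=\bC\{t^2,t^3\}$ and $\cJ=t^3\bC\{t\}$. So $gt^3$ lies in the conductor $t^2\bC\{t\}$.

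(b). For $b^2=a^8$ we have $\cJ=(b,a^7)$. If $gb$ were a unit of $\cO$, then $a^7/b=ga^7/(gb)$ would lie in $\cO$. This function equals $a^3$ on one branch and $-a^3$ on the other, whereas the two restrictions of an element of $\cO$ agree modulo $a^4$. So $gb$ vanishes at the origin. The claim follows because $b$ has order $4$ on each branch.

(c). The ring $\cO$ is free over $\bC\{t\}$ with basis $1,z,z^2$, and $\cJ=(z^2,t^{m-1})$. For $j=0$ use $z^2g\in\cO$. For $j=1,2$ use $t^{m-1}g\in\cO$.
\qed

\bs
\begin{center}
{\bf 3. The curve of degree nine}
\end{center}

\ms
\ni{\bf 3.1.} Put
\begin{align*}
G(r)&=1+4r+10r^2+6r^3,\\
B(r)&=2+12r+42r^2+70r^3+63r^4,\\
q(r)&=4+13r+32r^2 .
\end{align*}
The coefficients of $4G^3$, in increasing degree, are
$$4,\ 48,\ 312,\ 1288,\ 3696,\ 7392,\ 10192,\ 8928,\ 4320,\ 864 .$$
Those of $B^2$ are the same up to degree $6$, followed by $8820$ and $3969$. Hence
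\begin{equation}\label{belyi}
B(r)^2+27r^7q(r)=4G(r)^3 .
\end{equation}
This identity is classical. The function $4G^3/(27r^7q)$ describes the covering of degree $9$ given by the congruence subgroup $\Gamma_0(2)$ of the $(2,3,7)$ triangle group, cf. [E]. Only (\ref{belyi}) itself is used below.

Let $\theta=(13+7\sqrt{-7})/4$, and put $A(r)=2+\theta r$ and $\bar A(r)=2+\bar\theta r$. Then $A\bar A=q$. Let $C_9$ be the projective closure of the affine curve $F=0$, where
\begin{equation}\label{nonic}
F(x,y)=x^7A(xy)+2B(xy)-27y^7\bar A(xy).
\end{equation}
It is invariant under $(x,y)\mapsto(\zeta x,\zeta^{-1}y)$ for $\zeta^7=1$.

\ms
\ni{\bf 3.2.} We determine the singular points.

\begin{prop}
The curve $C_9$ has degree $9$, and its singular points are exactly $21$ cusps.
\end{prop}

\ni{\bf Proof} The part of $F$ of top degree is $xy(\theta x^7-27\bar\theta y^7)$, which has nine distinct linear factors. So $C_9$ has degree $9$ and is smooth at infinity. It is smooth along $x=0$, since $F(0,y)=4-54y^7$ has simple roots.

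On $x\neq0$ we use the coordinates $x$ and $r=xy$, in which
$$F=x^7A(r)+2B(r)-27x^{-7}r^7\bar A(r).$$
Where $A(r)=0$ we have $\partial F/\partial x=189x^{-8}r^7\bar A(r)\neq0$, so the curve is smooth there.

It remains to consider the open set $xA(r)\neq0$. Put $U=x^7A(r)+B(r)$. As $\partial U/\partial x\neq0$, the functions $U$ and $r$ are local coordinates at each point of this set. By (\ref{belyi}),
$$x^7A(r)\,F=U^2-4G(r)^3 .$$
So the singular points are the solutions of $U=G(r)=0$.

The reciprocal polynomial of $G$ is Eisenstein at $2$, so $G$ is irreducible over $\bQ$. It therefore has three simple roots, and every singular point is a cusp. Irreducibility also shows that $rq(r)\neq0$ at each root of $G$. Hence $A(r)\neq0$ there, and $B(r)\neq0$ by (\ref{belyi}). For each of the three roots, the equation $x^7=-B(r)/A(r)$ thus has seven nonzero solutions. This gives $21$ cusps.
\qed

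\bs
\begin{center}
{\bf 4. Description of a curve of degree eleven}
\end{center}

\ms
\ni{\bf 4.1.} Let
$$D(u,v,w)=4w^3-u^2w^2-18uv^3w+4u^3v^3+27v^6 .$$
Up to sign, this is the discriminant of the cubic $X^3-uX^2+wX-v^3$. It is homogeneous of degree $6$ when $u,v,w$ have weights $1,1,2$. So $D=0$ defines a curve $\Delta$ in the total space of $\cO_{\bP^1}(2)$, finite of degree $3$ over the line with coordinates $(u:v)$. This is the well-known trigonal curve associated to the Hesse pencil, cf. [D]. We call the four points given by $v(u^3-27v^3)=0$ {\it special}.

\begin{lemm}
Over a point which is not special, $\Delta$ meets the fibre transversally in three points. Over a special point, it has one transversal point and one cusp, whose tangent is different from the fibre. The curve $\Delta$ is irreducible and rational.
\end{lemm}

\ni{\bf Proof} The discriminant of $D$ with respect to $w$ is $16v^3(u^3-27v^3)^3$. This proves the first statement.

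In the chart $u=1$, the expansion of $D$ at $v=w=0$ begins with $-w^2+4v^3$, so this point is a cusp. In the chart $v=1$ we have
$$D(3+a,1,3+b)=27(a-b)^2+4a^3+4b^3-6a^2b-6ab^2-a^2b^2 .$$
The cubic part does not vanish on the line $a=b$, so this point is a cusp too. The other two special points are obtained by multiplying $v$ by a cube root of unity, which preserves $D$. In each case the fibre meets $\Delta$ with multiplicity $2$ at the cusp, and so meets it transversally at one further point.

If $D$ factored, the resultant in $w$ of two factors would be a binary form of positive degree. Two components of $\Delta$ would then meet, which is impossible since every point has a single branch. So $\Delta$ is irreducible. Its normalization is a triple cover of $\bP^1$ with four simple ramification points, and hence has genus $0$.
\qed

\ms
\ni{\bf 4.2.} We next choose a section having contact of order $3$ with $\Delta$. Put
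$$h=\tfrac18(u^2-6uv-15v^2),\qquad s=u+v .$$
Substitution gives
\begin{equation}\label{section}
D(u,v,h)=-\tfrac1{128}\,s^3\,(s^3-12s^2v-6sv^2-64v^3).
\end{equation}
The cubic $X^3-12X^2-6X-64$ has no root modulo $5$, so it is irreducible over $\bQ$. Write the last factor of (\ref{section}) as a product $s_0s_1s_2$ of linear forms. Their zeros are distinct points of degree $3$ over $\bQ$, while the special points have degree at most $2$. The zero $(-1:1)$ of $s$ is not special either. Hence the zeros of $s,s_0,s_1,s_2$ are four distinct points, none of which is special.

\ms
\ni{\bf 4.3.} Take the double cover of $\bP^1$ branched at the zeros of $s$ and $s_0$. Explicitly, we make $u$ and $v$ quadratic forms in new variables $\xi,\eta$ by setting
$$s=\xi^2,\qquad s_0=\eta^2 .$$
Then $s_1=l_1l_2$ and $s_2=l_3l_4$, where $\xi,\eta,l_1,l_2,l_3,l_4$ are pairwise independent linear forms. Choose linear coordinates $x,y$ in place of $\xi,\eta$ so that $y=l_4$. Define
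$$\Phi(x,y,Z)=D(u,v,h+Z)=4Z^3+b_4Z^2+b_8Z+b_{12},$$
where $b_i$ is a form of degree $i$ in $x,y$. By (\ref{section}),
\begin{equation}\label{b12}
b_{12}=-\tfrac1{128}\,\xi^6\eta^2\,l_1l_2l_3\,y .
\end{equation}

The equation $\Phi=0$ defines a curve $\Gamma$ in the total space of $\cO_{\bP^1}(4)$. It is the pull-back of $\Delta$ under the double cover. Since the two branch points are not special, Lemma 3 shows that the singular points of $\Gamma$ are eight cusps in eight distinct fibres. Every other fibre meets $\Gamma$ transversally in three points. By {\bf 4.2}, this applies in particular to the fibres over the six zeros of $b_{12}$. So no cusp of $\Gamma$ lies on $Z=0$ or on $y=0$.

\ms
\ni{\bf 4.4.} Since $y$ divides $b_{12}$, the expression
\begin{equation}\label{eleven}
f(x,y,z)=\frac{\Phi(x,y,yz^3)}{y}=4y^2z^9+b_4\,yz^6+b_8\,z^3+\frac{b_{12}}y
\end{equation}
is a form of degree $11$. We denote the plane curve $f=0$ by $C_0$.

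\bs
\begin{center}
{\bf 5. Some geometric properties of the curve}
\end{center}

\ms
\ni{\bf 5.1.} We begin with some divisors on the normalization $\tG$ of $\Gamma$. Let $T$ be the class of a fibre of $\tG\rightarrow\bP^1$, and let $E$ be the sum of the eight points over the cusps. Let $P$, $Q$ and $R_1,\dots,R_4$ be the points with $Z=0$ lying over the zeros of $\xi$, $\eta$ and $l_1,\dots,l_4$ respectively. The fibre over $y=0$ consists of $R_4$ and two further points $N_1,N_2$.

\begin{lemm}
The curve $\tG$ is irreducible of genus $2$, and the following hold.\\
(a). $6P+2Q+R_1+R_2+R_3+R_4\sim 4T$.\\
(b). $E\sim 2T+R_1+R_2$.\\
(c). $P+Q+R_3$ is not linearly equivalent to $T$.
\end{lemm}

\ni{\bf Proof} Irreducibility follows as in Lemma 3. The triple cover $\tG\rightarrow\bP^1$ has ramification divisor $E$. So the genus is $2$, and $E\sim 2T+K$, where $K$ is the canonical class.

By (\ref{b12}), the left side of (a) is the divisor of the section $Z$ of $\cO(4T)$. This proves (a).

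The curve $\tG$ is a double cover of the normalization of $\Delta$, which is rational. The fibres of this double cover are therefore canonical divisors. One of them is $R_1+R_2$, lying over the point $s_1=0$, $w=h$. This proves (b).

By Riemann-Roch, $h^0(\tG,T)=2$. So every effective divisor in the class $T$ is a fibre of $\tG\rightarrow\bP^1$. As $P$ and $Q$ lie in different fibres, (c) follows.
\qed

\ms
\ni{\bf 5.2.} Let $O=(0:0:1)$. Let $\pi:C_0\dashrightarrow\Gamma$ be the rational map which keeps $(x:y)$ and sets $Z=yz^3$.

\begin{lemm}
The curve $C_0$ is reduced and irreducible. Its singular points are $25$ cusps, one point of the form $z^3=t^6$, and the point $O$, which has type $A_7$.
\end{lemm}

\ni{\bf Proof} We distinguish four kinds of points.

\ms
\ni(i) {\it Points with $yz\neq0$.} In the chart $y=1$ we have $f=\Phi(x,1,z^3)$, and $(x,z)\mapsto(x,z^3)$ is an unramified triple covering for $z\neq0$. So $\pi$ is a local isomorphism here. By {\bf 4.3}, the singular points of this kind are $3\cdot8=24$ cusps.

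\ms
\ni(ii) {\it Points with $y\neq0$ and $z=0$.} These lie over $P,Q,R_1,R_2,R_3$. Near each of these five points, $\Gamma$ is transversal to the fibres, so in the chart $y=1$ it is a graph $Z=\psi(x)$. By (\ref{b12}), the function $\psi$ vanishes to order $m=6,2,1,1,1$ respectively. Choose a local parameter $t$ on the $x$-line with $\psi=t^m$. Then $C_0$ has local equation $z^3=t^m$. We obtain the point $z^3=t^6$, one more cusp, and three smooth points.

\ms
\ni(iii) {\it Points with $y=0$ and $x\neq0$.} The polynomial
$$\Phi(1,0,Z)=Z\big(4Z^2+b_4(1,0)Z+b_8(1,0)\big)$$
has three distinct roots $0,c_1,c_2$, corresponding to $R_4,N_1,N_2$. In particular $b_8(1,0)\neq0$. By (\ref{b12}), the form $b_{12}/y$ takes a nonzero value $e$ at $(1,0)$. So $f(1,0,z)=b_8(1,0)z^3+e$ has three simple nonzero roots. They give smooth points of $C_0$ lying over $R_4$. The map $\pi$ is a local isomorphism at each of them, because $y/x$ is a local parameter on both curves.

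\ms
\ni(iv) {\it The point $O$.} Put $z=1$, and give $x$ and $y$ the weights $1$ and $4$. The part of lowest weight in (\ref{eleven}) is
$$4y^2+b_4(1,0)x^4y+b_8(1,0)x^8=4(y-c_1x^4)(y-c_2x^4).$$
Since $c_1\neq c_2$, the point has type $A_7$, with two smooth branches $y=c_ix^4+\cdots$. On the $i$-th branch, $Z/x^4=y/x^4$ tends to $c_i$, so $\pi$ sends the origin of this branch to $N_i$. As $c_i\neq0$, the local parameter $y/x$ at $N_i$ has order $3$ on the branch.

\ms
The singular points are isolated, so $C_0$ is reduced. By (iii), the line $y=0$ is not a component. Away from this line, $C_0$ is the finite cover of $\Gamma$ obtained by adjoining a cube root of $Z/y^4$. This function has a simple zero at $R_1$ and so is not a cube. Hence $C_0$ is irreducible.
\qed

\bs
\begin{center}
{\bf 6. Vanishing of the obstructions}
\end{center}

\ms
\ni{\bf 6.1.} We now verify the hypothesis of Lemma 1 for $C_0$.

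\begin{lemm}
The curve $C_0$ has no nonzero admissible section.
\end{lemm}

\ni{\bf Proof} Multiplication of $z$ by a cube root of unity preserves $f$, and hence acts on the space of admissible sections. If this space is nonzero, it contains an eigenvector $g\neq0$. We can write
$$g=z^j\varphi,\qquad j\in\{0,1,2\},$$
where $\varphi$ is a rational function of $x$, $y$ and $Z=yz^3$, homogeneous of degree $-3-j$ for the weights $1,1,4$. Thus $\varphi$ is a nonzero rational section of $\cO(-(3+j)T)$ on $\tG$, and
\begin{equation}\label{degree}
\dv\varphi\sim-(3+j)T,\qquad \deg\dv\varphi=-9-3j .
\end{equation}
We bound this divisor from below, following the cases in the proof of Lemma 5.

At points of kinds (i) and (iii), the map $\pi$ is a local isomorphism and $z\neq0$. These points account for all of $\tG$ except $P,Q,R_1,R_2,R_3,N_1,N_2$. By Lemma 2(a), outside these seven points $\varphi$ has at most simple poles along $E$ and no other poles.

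At points of kind (ii) we apply Lemma 2(c). It shows that $\varphi$ is regular at $R_1,R_2,R_3$. If $j=0$, it is regular at $P$ and $Q$ as well. If $j=1,2$, then $\ord_P\varphi\geqslant-5$ and $\ord_Q\varphi\geqslant-1$.

At $O$ we use the chart $z=1$, in which $Z=y$. By homogeneity,
$$g=x^{-3-j}\,\varphi(1,\,y/x,\,y/x^4).$$
By (iv), the order of $g$ on the $i$-th branch is $3\ord_{N_i}\varphi-3-j$. Lemma 2(b) says that this is at least $-3$. Hence $\varphi$ is regular at $N_1$ and $N_2$ if $j=0$, and vanishes at both if $j=1,2$.

Altogether,
\begin{align}
\dv\varphi&\geqslant -E&&\text{if }j=0,\label{low0}\\
\dv\varphi&\geqslant -E-5P-Q+N_1+N_2&&\text{if }j=1,2.\label{low1}
\end{align}
The right sides have degrees $-8$ and $-12$ respectively.

\ms
\ni{\it Case $j=0$.} By (\ref{degree}), $\dv\varphi$ has degree $-9$. This contradicts (\ref{low0}).

\ms
\ni{\it Case $j=2$.} Here $\dv\varphi$ has degree $-15$. This contradicts (\ref{low1}).

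\ms
\ni{\it Case $j=1$.} Here $\dv\varphi$ has degree $-12$, so (\ref{low1}) is an equality. Using Lemma 4(b) and $N_1+N_2\sim T-R_4$, we get
$$4T\sim E+5P+Q-N_1-N_2\sim T+5P+Q+R_1+R_2+R_4 .$$
Comparison with Lemma 4(a) gives $T\sim P+Q+R_3$. This contradicts Lemma 4(c).
\qed

\bs
\begin{center}
{\bf 7. Conclusion of proof}
\end{center}

\ms
\ni{\bf 7.1.} It remains to choose the local deformations.

\begin{prop}
For $\delta=0$ and for $\delta=1$, there is a plane curve of degree $11$ whose singular points are exactly $31$ cusps and $\delta$ nodes.
\end{prop}

\ni{\bf Proof} By Lemmas 5 and 6, we may apply Lemma 1 to $C_0$. At each of the $25$ cusps we take the trivial deformation.

The germ $z^3=t^6$ is isomorphic to the germ at the origin of
$$D(0,v,w)=4w^3+27v^6=0 .$$
We deform it to $D(\ep,v,w)=0$. For $\ep\neq0$, this affine curve in the $(v,w)$-plane is $\Delta$ with the fibre over $u=0$ removed. That fibre is not special, so by Lemma 3 the singular points are exactly four cusps. By homogeneity, they tend to the origin with $\ep$.

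We deform the point $b^2=a^8$ of type $A_7$ to
$$b^2=(a^2-\ep)^3(a^2+\ep)\ \ \text{if }\delta=0,\qquad b^2=a^2(a^2-\ep)^3\ \ \text{if }\delta=1 .$$
For $\ep\neq0$, the singular points are two cusps and $\delta$ nodes.

Lemma 1 now gives a curve of degree $11$ with $25+4+2=31$ cusps, $\delta$ nodes, and no other singular points.
\qed

\ms
\ni{\bf 7.2. Proof of Theorem 1}

The curves of Propositions 1 and 2 have the stated degrees and singular points. If one of them were reducible, it would be a union of two curves with intersection number at least $8$. These could meet only at nodes, since a cusp has one branch. There is at most one node, so the curves are irreducible. This proves (a) and (b).

By (\ref{bound}), a reduced curve of degree $9$ has at most $21$ cusps, and a reduced curve of degree $11$ has at most $31$. This proves (c).
\qed

\bs
\ni{\bf Remark} Every smaller number of cusps occurs in these two degrees. Indeed, let $C$ be an irreducible curve of degree $d$ whose singular points are $\kappa$ cusps. By Lemma 2(a), an admissible section gives a section of a line bundle of degree $\kappa-3d$ on the normalization. Since $21<27$ and $31<33$, Lemma 1 applies to the curves without nodes in Theorem 1. So any subset of their cusps can be smoothed while the others are kept.

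\bs
\ni{\bf References}

\ms
\ni [CPS] Calabri, A., Paccagnan, D., Stagnaro, E., Plane algebraic curves with many cusps, with an appendix by Eugenii Shustin, Ann. Mat. Pura Appl. 193 (2014), 909-921.

\ms
\ni [D] Degtyarev, A., Topology of algebraic curves. An approach via dessins d'enfants, De Gruyter Studies in Mathematics 44, De Gruyter, Berlin, 2012.

\ms
\ni [E] Elkies, N. D., Shimura curve computations, Algorithmic number theory (ANTS-III), 1-47, Lecture Notes in Comput. Sci. 1423, Springer, Berlin, 1998.

\ms
\ni [GK] Greuel, G.-M., Karras, U., Families of varieties with prescribed singularities, Compositio Math. 69 (1989), 83-110.

\ms
\ni [GLS] Greuel, G.-M., Lossen, C., Shustin, E., Introduction to singularities and deformations, Springer, Berlin, 2007.

\ms
\ni [GS] Greuel, G.-M., Shustin, E., Plane algebraic curves with prescribed singularities, Handbook of geometry and topology of singularities II, Springer, Cham, 2021; arXiv:2008.02640.

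\ms
\ni [H] Hirano, A., Construction of plane curves with cusps, Saitama Math. J. 10 (1992), 21-24.

\ms
\ni [Lab] Labs, O., Dessins d'enfants and hypersurfaces with many $A_j$-singularities, J. London Math. Soc. 74 (2006), 607-622.

\ms
\ni [Lan] Langer, A., Logarithmic orbifold Euler numbers of surfaces with applications, Proc. London Math. Soc. 86 (2003), 358-396.

\ms
\ni [Le] Lefschetz, S., On the existence of loci with given singularities, Trans. Amer. Math. Soc. 14 (1913), 23-41.

\ms
\ni [Se] Segre, B., Esistenza e dimensione di sistemi continui di curve piane algebriche con dati caratteri, Atti Accad. Naz. Lincei Rend. (6) 10 (1929), 31-38.

\ms
\ni [Sh] Shustin, E., Gluing of singular and critical points, Topology 37 (1998), 195-217.

\ms
\ni [V] Varchenko, A. N., On the semicontinuity of the spectrum and an upper bound for the number of singular points of a projective hypersurface, Soviet Math. Dokl. 27 (1983), 735-739.

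\ms
\ni [Z] Zariski, O., On the non-existence of curves of order 8 with 16 cusps, Amer. J. Math. 53 (1931), 309-318.

\end{document}
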